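# Level Widths, Conductance Peaks and g Factors of Chaotic Quantum Dots with Arbitrary Spin-Orbit Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the distributions of level widths and Coulomb blockade peak heights for a chaotic dot in which spin-orbit scattering, an orbital field and a Zeeman field have arbitrary strengths on the scale of the level spacing. The leads may have any number of non-equivalent, correlated channels. The distributions are fixed by the channel correlation matrix and by the law of a small matrix $T$ built from the eigenvector, which we obtain exactly as a finite-dimensional integral. This also gives the distribution of the $g$ tensor throughout the orthogonal-symplectic crossover. For the unitary-symplectic crossover of a planar dot we evaluate the law in closed form.

---

Tunneling through a small, nearly isolated conductor resolves its individual eigenstates. The height of a Coulomb blockade peak measures the weight of one wave function at the contacts, and its Zeeman splitting measures the spin content of that wave function. In a chaotic dot both fluctuate from level to level, as described by random matrix theory (RMT). When the spin-orbit rate is comparable to the level spacing, the dot belongs to none of the three Wigner-Dyson classes.

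Jalabert, Stone and Alhassid [1] introduced the statistical theory of the peaks. Alhassid and Lewenkopf [2] solved it for arbitrary multi-channel leads in the orthogonal and unitary ensembles (GOE and GUE). Alhassid, Hormuzdiar and Whelan [3] extended that solution to the GOE-GUE crossover, using the exact eigenvector statistics of Refs. [4,5].

Less is known with spin-orbit scattering. Ahmadian and Aleiner [6] found the peak distributions at strong coupling, and Ref. [7] studied weak coupling in a magnetic field. For the crossover to the symplectic ensemble (GSE), Refs. [8,9] found the $g$-factor statistics at weak and strong coupling. Brouwer, Waintal and Halperin [9] noted that an exact treatment would need a sigma model of $16\times16$ supermatrices, and used simulations at intermediate coupling. Later work used a surmise for strong coupling [10] and compared RMT with billiards [11]. To our knowledge no exact eigenvector distribution has been given at intermediate coupling.

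In this letter we obtain that distribution, with or without magnetic fields, and from it the width and peak distributions for arbitrary leads. The main results are Eq. (5), which contains the known GOE-GUE law as its simplest case, and the closed formula (17). The method combines the joint density of an eigenvalue and its eigenvector [4,12] with the duality for averages of characteristic polynomials [13].

Let the temperature $\theta$, in energy units, be large compared with the widths and small compared with the distance to other levels. The peak height is then [14]

$$
G=\frac{e^2}{4\hbar\theta}\,g,\qquad g=\frac{\Gamma^l\Gamma^r}{\Gamma^l+\Gamma^r}. \tag{1}
$$

For a Kramers doublet $G$ is multiplied by a constant that does not depend on the wave function. As in Ref. [2], $\Gamma^{l(r)}=\sum_c|\gamma_c|^2$, where $\gamma_c$ is the projection of the eigenvector on a channel vector $\phi_c$ of the left (right) lead. We take $\phi_c\in\mathbb R^N$ to be independent of spin. The matrix $M_{cc'}=\phi_c\cdot\phi_{c'}/N$, with $c,c'$ running over both leads, is held fixed as $N\to\infty$.

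We write the internal space of the electron as $\mathbb R^m$, with $m=2$ for a spinless particle and $m=4$ for spin $1/2$. Larger $m$ allows for valleys. Multiplication by $i$ is an antisymmetric matrix $R_1$. There are two cases:

- Without time-reversal symmetry, $\beta=2$.
- With Kramers degeneracy, $\beta=4$. Time reversal is then a matrix $R_2$, and $R_3=R_1R_2$.

Let $\mathcal A$ be the algebra of real $m\times m$ matrices that commute with $R_1,\dots,R_{\beta-1}$. The Hamiltonian is the real symmetric matrix

$$
H=S\otimes1+N^{-1/2}\Big(\sum_\mu X_\mu\otimes\ell_\mu+1\otimes b\Big). \tag{2}
$$

Here $1$ and the $\ell_\mu$ form a basis of $\mathcal A$, with $\ell_\mu^T=\eta_\mu\ell_\mu$ and $\eta_\mu=\pm1$, and $b\in\mathcal A$ is symmetric. The $X_\mu$ are independent real Gaussian $N\times N$ matrices with zero mean and $\langle X_{ij}X_{kl}\rangle=\delta_{ik}\delta_{jl}+\eta_\mu\delta_{il}\delta_{jk}$. The GOE matrix $S$ is one more such matrix, with $\eta=1$.

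For $m=4$, let $L_a$ represent $-i\sigma_a$. Spin-orbit scattering alone corresponds to $\beta=4$, $\ell_a=\sqrt{\epsilon_a}L_a$ and $b=0$. For $\beta=2$ the $\ell_\mu$ also span the orbital field $R_1$ and the spin fields $R_1L_a$, and $b$ is the Zeeman term. The $\ell_\mu$ need not be orthogonal, so these perturbations may be correlated.

We consider levels at the band center and choose the unit eigenvector $\psi$ at random within its eigenspace. Regard $\psi$ as an $N\times m$ matrix $\Psi$, on which $X\otimes\ell$ acts as $X\Psi\ell^T$, and put

$$
T=\Psi^T\Psi,\qquad \mathrm{Tr}\,T=1 .
$$

The ensemble is invariant under $O(N)$. Hence $\Psi=UT^{1/2}$, where $U$ is a uniformly distributed orthonormal frame independent of $T$. As in Refs. [3,9], the amplitudes $\gamma_c=\Psi^T\phi_c$ at fixed $T$ therefore become centered Gaussian vectors as $N\to\infty$, with

$$
\langle\gamma_c\gamma_{c'}^T\rangle=M_{cc'}\,T. \tag{3}
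$$

The problem is to find the distribution $P(T)$.

To state the result, let $x_\mu$ be $m\times m$ versions of the $X_\mu$, and define

$$
\begin{aligned}
D(\ell)&=1\otimes\ell-T^{1/2}\ell^TT^{-1/2}\otimes1, & D_\mu&=D(\ell_\mu),\\
h&=\sum_\mu(x_\mu\otimes1)D_\mu+D(b), & C&=\sum_\mu\ell_\mu T\ell_\mu^T,\\
\Xi&=\sum_\mu T^{1/2}x_\mu T^{1/2}\ell_\mu^T+Tb .
\end{aligned} \tag{4}
$$

Let $\Pi$ be the orthogonal projector in $\mathbb R^m\otimes\mathbb R^m$ onto the span of $T^{1/2}$ and the $T^{1/2}R_k$. Let $dQ$ be the invariant measure on Hermitian $m\times m$ quaternion matrices with $Q^2=1$ and $\mathrm{Tr}\,Q=0$.

For a quaternion matrix, Tr means half the trace of its complex representation. We write $\mathrm{Qdet}\,Y=\mathrm{Pf}(\mathcal JY)$, where $\mathcal J=1\otimes J$ and $J$ is the $2\times2$ antisymmetric unit. This is defined whenever $Y$ is self-dual, meaning that $\mathcal JY$ is antisymmetric. It equals $\det Y$ for real symmetric $Y$.

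*As $N\to\infty$, the density of $T$ with respect to the flat measure on $\{T>0,\ \mathrm{Tr}\,T=1\}$ converges in $L^1$ to*

$$
\boxed{\;P(T)=\frac{e^{-\frac12\mathrm{Tr}\,T^{-1}C}}{Z\det T}\int dQ\;e^{F(Q)}\Big\langle\delta(\Xi-\Xi^T)\;\mathrm{Qdet}\Big[\Pi+h+i\sum_\mu D_\mu^T(1\otimes Q)D_\mu\Big]\Big\rangle_x\;} \tag{5}
$$

*where $Z>0$ is the normalization and*

$$
F(Q)=\tfrac12\sum_\mu\mathrm{Tr}\,Q\ell_\mu Q\ell_\mu^T-i\,\mathrm{Tr}\,Qb .
$$

The delta function is taken on the antisymmetric matrices orthogonal to the $R_k$. The quaternion determinant is a polynomial in $x_\mu$ and $Q$. Thus Eq. (5) is a finite sum of elementary functions of $T$, whose coefficients are moments of $Q$ with weight $e^F$. The derivation has five steps.

**(i)** $H$ has a nondegenerate Gaussian density on the complex ($\beta=2$) or quaternion ($\beta=4$) Hermitian matrices. Separating one eigenvalue $E$ and its eigenvector gives the Jacobian $\prod_{E'}|E'-E|^\beta$, where the product runs over the other levels. At $E=0$ this is proportional to the real determinant $\det(H+N^{-1/2}\Pi_\psi)$, where $\Pi_\psi$ projects onto the eigenspace. The density of $\psi$ on the unit sphere is therefore proportional to

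$$
\big\langle\delta(H\psi)\det(H+N^{-1/2}\Pi_\psi)\big\rangle. \tag{6}
$$

Here $\delta$ refers to the Euclidean measure on the range of $H\mapsto H\psi$, which is the orthogonal complement of the vectors $(1\otimes R_k)\psi$.

The uniform measure on the sphere gives $T$ the Wishart weight $(\det T)^{(N-m-1)/2}$. By invariance we may take $\Psi$ equal to $T^{1/2}$ on the first $m$ sites and zero elsewhere. Then $\Pi_\psi=\Pi$. The block $H''$ on the other $N-m$ sites is unconstrained.

**(ii)** Row $n>m$ couples to the first $m$ sites through $s_n^T\otimes1+N^{-1/2}\sum_\mu v_{\mu n}^T\otimes\ell_\mu$, where $s_n$ and $v_{\mu n}$ are standard Gaussian $m$-vectors. The condition $(H\psi)_n=0$ fixes

$$
s_n=-N^{-1/2}T^{-1/2}\sum_\mu\ell_\mu T^{1/2}v_{\mu n}.
$$

The row then equals $N^{-1/2}B_n$, where $B_n=\sum_\mu(v_{\mu n}^T\otimes1)D_\mu$. The density of $(H\psi)_n$ at zero is proportional to $\det(T+C/N)^{-1/2}$. After conditioning, the $v_{\mu n}$ are centered Gaussians, independent for different $n$. Their covariance is at most $1$ and tends to $1$.

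Next let $y$ be the $m\times m$ matrix formed by the first $m$ rows of $H\psi$, and let $S_0$ be the corresponding block of $S$. Then

$$
T^{1/2}y=T^{1/2}S_0T^{1/2}+N^{-1/2}\Xi .
$$

The matrices $T^{1/2}R_k$ are orthonormal, and $y$ is orthogonal to them exactly when $T^{1/2}y$ is orthogonal to the $R_k$. Consequently $\delta(y)\propto(\det T)^{m/2}\delta(T^{1/2}y)$.

The antisymmetric part of the last delta function gives $\delta(\Xi-\Xi^T)$. The symmetric part fixes $S_0=N^{-1/2}s$, with $s=-T^{-1/2}\Xi T^{-1/2}$, and yields the factor $(\det T)^{-(m+1)/2}e^{-\mathrm{Tr}\,s^2/4N}$. The top block of $H$ is then $N^{-1/2}h$. The powers of $\det T$ add up to

$$
\tfrac12(N-m-1)-\tfrac12(N-m)+\tfrac12m-\tfrac12(m+1)=-1 .
$$

**(iii)** We average over $H''$ by duality. Let $V=\sum_\mu X_\mu\otimes k_\mu$, where the $k_\mu$ are quaternion matrices with real coefficients and $k_\mu^\dagger=\eta_\mu k_\mu$. Suppose that $\mathcal C(Q)=\sum_\mu k_\mu Qk_\mu^\dagger$ is a nonnegative operator on Hermitian quaternion matrices. Then, for any fixed self-dual $Y$,

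$$
\langle\mathrm{Qdet}(Y+V)\rangle=\langle\mathrm{Qdet}(Y+1\otimes iQ)\rangle_Q , \tag{7}
$$

where $Q$ is a centered Hermitian Gaussian matrix with covariance $\mathcal C$. Here $V$ and $1\otimes iQ$ may occupy a diagonal block of $Y$.

To prove Eq. (7), write $\mathrm{Qdet}\,Y=\int d\chi\,\exp(\frac12\chi^T\mathcal JY\chi)$ with anticommuting $\chi$. Put $\sigma=\sum_n\chi_n\chi_n^T\mathcal J$, summed over the sites of the block. Since $(\mathcal Jk_\mu)^T=-\eta_\mu\mathcal Jk_\mu$, averaging over $V$ multiplies the integrand by

$$
\exp\Big[\tfrac14\sum_{\mu,n,n'}(\chi_n^T\mathcal Jk_\mu\chi_{n'})^2\Big]=e^{-\frac12\mathrm{Tr}\,\sigma\mathcal C(\sigma)}=\big\langle e^{-i\,\mathrm{Tr}\,Q\sigma}\big\rangle_Q .
$$

The identity $-\mathrm{Tr}\,Q\sigma=\frac12\sum_n\chi_n^T\mathcal JQ\chi_n$ now gives Eq. (7).

For $H''$ we have $\mathcal C(Q)=Q+N^{-1}\sum_\mu\ell_\mu Q\ell_\mu^T$, which is positive for large $N$. Rescale $Q$ by $\sqrt N$, so that its weight is $\exp[-\frac N2\mathrm{Tr}\,Q\,\mathcal C^{-1}(Q)]$, and put $\mathcal G=iQ+b/N$. Taking a Schur complement gives the exact finite-$N$ formula

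$$
\begin{aligned}
P_N(T)\propto{}&\frac{\det(1+T^{-1}C/N)^{-(N-m)/2}}{\det T}\\
&\times\Big\langle\delta(\Xi-\Xi^T)\,e^{-\mathrm{Tr}\,s^2/4N}\,(\mathrm{Qdet}\,\mathcal G)^{N-m}\;\mathrm{Qdet}\Big[\Pi+h-\frac1N\sum_{n>m}B_n^T\mathcal G^{-1}B_n\Big]\Big\rangle_{x,v,Q}.
\end{aligned} \tag{8}
$$

**(iv)** We now let $N\to\infty$, dividing Eq. (8) by the total mass of the measure $e^{-\frac N2\mathrm{Tr}\,Q^2}|\mathrm{Qdet}\,Q|^N$. Under this measure the eigenvalues of $Q$ have weight

$$
\prod_{j<k}(q_j-q_k)^4\prod_j|q_j|^Ne^{-Nq_j^2/2}.
$$

They concentrate at $\pm1$, and each pair of equal sign costs a factor $N^{-2}$. Equal numbers of both signs therefore dominate, and the normalized measure tends to $dQ$.

On the limiting manifold, the corrections from $\mathcal C^{-1}$ and from $b/N$ combine to give $e^{F(Q)}$, and $-\mathcal G^{-1}\to iQ$. By the law of large numbers, $N^{-1}\sum_nB_n^TQB_n\to\sum_\mu D_\mu^T(1\otimes Q)D_\mu$. This is Eq. (5).

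Two bounds justify the limit. First, $(\mathrm{Qdet}\,\mathcal G)^{m^2}$ times the last factor in Eq. (8) is a polynomial of fixed degree in $\mathcal G$, $h$ and the sample covariance of the $v$'s. Also $|\mathrm{Qdet}\,\mathcal G|\le\prod_j(|q_j|+\|b\|/N)$, and the correction to the Gaussian exponent is $O(\mathrm{Tr}\,Q^2)$. The region away from $Q^2=1$ is therefore exponentially small, as in the usual Laplace method.

Second, let $t$ be the smallest eigenvalue of $T$. The linear map from the matrices $T^{1/2}x_\mu T^{1/2}$ to the random part of $\Xi-\Xi^T$ does not depend on $T$. It is onto, by the description of the range in step (i). Hence the covariance of $\Xi-\Xi^T$ is bounded below by a constant times $t^2$. The divided average in Eq. (8) is thus bounded by a fixed power of $1/t$, uniformly in $N$.

Since $\mathcal A$ acts irreducibly, compactness gives $T+C\ge c>0$. It follows that $\mathrm{Tr}\,T^{-1}C\ge c/t-m$. The determinant in the numerator of Eq. (8) is at most $(1+\mathrm{Tr}\,T^{-1}C/N)^{-(N-m)/2}$, which for large $N$ is bounded by a constant times any prescribed power of $t$. Dominated convergence then gives convergence in $L^1$.

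**(v)** It remains to show that $Z>0$. Up to a constant, the determinant in Eq. (6) equals $\det H''\,[\det_{\mathbb C}(\Pi+h-Y)]^2$, where $Y$ does not depend on $h$ and $\det H''\ge0$. After conditioning, $h$ is a nondegenerate Gaussian on the Hermitian matrices that annihilate $\psi$.

The top-degree Hermite component of $\det_{\mathbb C}(\Pi+h-Y)$ is nonzero and independent of $Y$. Its mean square bounds the $h$ average from below. Hence $Z>0$ provided that $Z_0=\int dQ\,e^F$, the normalized limit of $\langle\det H''\rangle$, does not vanish. This is evident for $b=0$.

For general $b$, put $d(z)=\det_{\mathbb C}(H''+z/\sqrt N)$ and $\tau=R_1\otimes J$. Repeat steps (iii) and (iv) with $b$ replaced by $b+\frac12z(1+\tau)+\frac12z'(1-\tau)$. With the same normalization,

$$
\langle d(z)d(z')\rangle\to\int dQ\,e^{F(Q)-\frac i2(z-z')\mathrm{Tr}\,Q\tau}.
$$

If $Z_0=0$, the Cauchy-Schwarz inequality makes this limit vanish for $z'=0$ and all $z=iy$. That is impossible, because as $y\to\infty$ the integral is dominated by the single point $Q=\tau$. This completes the derivation of Eq. (5).

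As a test, take $m=2$, $\ell=\sqrt\epsilon R_1$ and $b=0$, and put $u=1/(4\det T)$. The matrices $Q$ form the sphere $S^4$. The squared length $y$ of the real part of $Q$ has weight $\sqrt{1-y}$, and $F=\epsilon(1-2y)$. The determinant in Eq. (5) is $4\epsilon u[\zeta^2+4\epsilon(u-y)]$, with $\zeta$ a standard Gaussian variable. Since $dT\propto du/u^2$,

$$
P(u)\propto e^{-2\epsilon u}\int_0^1dy\,\sqrt{1-y}\;e^{-2\epsilon y}\,[1+4\epsilon(u-y)]. \tag{9}
$$

An integration by parts turns this into the known GOE-GUE law [5], which is Eq. (9) of the preprint version of Ref. [3].

We turn to isotropic spin-orbit scattering, $\ell_a=\sqrt\epsilon L_a$, which is the problem of Ref. [9]. Now $P(T)$ is invariant under $SO(4)$ and $C=\epsilon(1-T)$. Take $T=\mathrm{diag}(t_0,t_1,t_2,t_3)$, and let $(a,a',a'')$ be a cyclic permutation of $(1,2,3)$. We have

$$
\Xi-\Xi^T=\sqrt\epsilon\sum_a[L_a,T^{1/2}x_aT^{1/2}].
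$$

Its three components along the $L_a$ are independent, with variances proportional to $(t_0+t_a)(t_{a'}+t_{a''})$. Eq. (5) becomes

$$
P(t_0,\dots,t_3)\propto\delta\Big(1-\sum_jt_j\Big)\prod_{j<k}\frac{|t_j-t_k|}{\sqrt{t_j+t_k}}\;\prod_j\frac{e^{-\epsilon/2t_j}}{t_j}\;W(t). \tag{10}
$$

Here $W=\int dQ\,e^F\langle\mathrm{Qdet}[\cdots]\rangle$, with the $x$ average conditioned on $\Xi=\Xi^T$. Multiplying the matrix on both sides by $T^{1/2}\otimes1$ shows that $W$ is a rational function of the $t_j$.

The principal spin $g$ factors are $g_a^*=2(t_0+t_a-t_{a'}-t_{a''})$ [9]. Eq. (10) is therefore their joint distribution at every coupling. For $\epsilon\gg1$ its elementary factors reduce to $\prod_{a<a'}|g_a^{*2}-g_{a'}^{*2}|\exp(-2\epsilon\sum_ag_a^{*2})$. This agrees with the strong-coupling result of Ref. [9], whose coupling parameter is $2\sqrt\epsilon$.

All the integrals can be done for a planar dot. In a small GaAs dot the leading spin-orbit term conserves $\sigma_z$, and the spin-flip terms are weaker [15]. We describe the regime in which the first term is fully developed by the quaternion matrix

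$$
H=\frac{S+e_3A_3}{\sqrt2}+\sqrt{\frac{\lambda}{4N}}\,(e_1A_1+e_2A_2). \tag{11}
$$

The $e_a$ are the quaternion units, and the $A_a$ are antisymmetric Gaussian matrices normalized as above. This ensemble goes from a doubly degenerate GUE at $\lambda=0$ toward the GSE at large $\lambda$. Since $A_3$ is not a weak perturbation, we repeat the steps for it.

Identify $\mathbb C$ with $\mathbb R+\mathbb Re_3$. The ensemble is invariant under $U(N)$. Using this and a rotation within the doublet, we may take

$$
\psi=(\sqrt{t_+},\sqrt{t_-}\,e_1,0,\dots),\qquad t_\pm=\tfrac12(1\pm p).
$$

Here $p\in[0,1]$ is the spin polarization of the doublet, and $2p$ is its spin $g$ factor along $z$. The uniform measure gives $p$ the weight $p^2(t_+t_-)^{N-2}$. Put $u=1/(1-p^2)$.

For $n>2$ write $H_{nk}=z_k+f_ke_1$, with complex $z_k,f_k$ of variances $1$ and $\alpha^2=\lambda/2N$. Then

$$
(H\psi)_n=(\sqrt{t_+}z_1-\sqrt{t_-}f_2)+(\sqrt{t_+}f_1+\sqrt{t_-}z_2)e_1 .
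$$

These rows contribute $[(t_++\alpha^2t_-)(t_-+\alpha^2t_+)]^{-(N-2)}$. Together with $(t_+t_-)^{N-2}$ this tends to $e^{\lambda-2\lambda u}$. When $(H\psi)_n=0$, the partner state $(\sqrt{t_-},-\sqrt{t_+}\,e_1)$ couples to site $n$ with amplitude $f_2/\sqrt{t_+}+f_1e_1/\sqrt{t_-}$.

In the top block write $H_{12}=z+fe_1$. The constraints are

$$
z=0,\quad \mathrm{Im}f=0,\quad \sqrt{t_+}H_{11}=\sqrt{t_-}\,\mathrm{Re}f,\quad \sqrt{t_-}H_{22}=\sqrt{t_+}\,\mathrm{Re}f .
$$

As $N\to\infty$ they contribute a factor proportional to $\sqrt{u/\lambda}$. The partner state has energy $H_{11}+H_{22}$, which becomes $\sqrt{\lambda u/N}\,\zeta$.

The Jacobian is $\mathrm{Qdet}(H'\otimes1_4)$, where $H'$ is the restriction of $H$ to the complement of $\psi$. In Eq. (7), $\mathcal C$ multiplies the real part of the $4\times4$ matrix $Q$ by $1+\alpha^2$ and its $e_3$ part $Q_3$ by $1-\alpha^2$. It annihilates the other two parts.

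Thus $Q$ is complex Hermitian. Step (iv), now with a squared Vandermonde determinant, confines it to $Q^2=1$, $\mathrm{Tr}\,Q=0$, with weight $\exp(\lambda-\frac\lambda2\mathrm{Tr}\,Q_3^TQ_3)$. The bounds of step (iv) apply in the same way. The Schur complement gives

$$
\det\Big[\sqrt{\lambda u}\,\zeta+\frac{i\lambda}2\Big(\frac Q{t_+}+\frac{Q^T}{t_-}\Big)\Big]. \tag{12}
$$

Write $Q=2VV^\dagger-1$, with $V$ a uniformly distributed $4\times2$ isometry. Then $V^TV$ is a $2\times2$ diagonal block of a $4\times4$ matrix from the circular orthogonal ensemble. If its squared singular values are $1-y_k$, the $y_k$ have density proportional to $|y_1-y_2|/\sqrt{y_1y_2}$ [16].

The two reflections $Q$ and $Q^T$ split $\mathbb C^4$ into two planes. In plane $k$ both are traceless and $QQ^T+Q^TQ=2(1-2y_k)$. Hence $\mathrm{Tr}\,Q_3^TQ_3=2(y_1+y_2)$, and the determinant (12) equals

$$
\lambda^2u^2\prod_{k=1}^2\,[\zeta^2+4\lambda(u-y_k)].
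$$

Introduce the variable

$$
\xi=2\lambda(u-1)=\frac{2\lambda p^2}{1-p^2}, \tag{13}
$$

for which $p^2u^{5/2}dp\propto\lambda^{-3/2}\sqrt\xi\,d\xi$. Collecting the factors and averaging over $\zeta$, we find

$$
P(\xi)\propto\sqrt\xi\,e^{-\xi}\big[(3+8\lambda u+16\lambda^2u^2)I_0-4\lambda(1+4\lambda u)I_1+16\lambda^2I_2\big]. \tag{14}
$$

Here $I_0$, $I_1$ and $I_2$ are the integrals of $1$, $y_1+y_2$ and $y_1y_2$ against $|y_1-y_2|e^{-\lambda(y_1+y_2)}d\sqrt{y_1}\,d\sqrt{y_2}$ over the unit square. Order the variables and integrate by parts. With $\Phi=e^{-\lambda}\int_0^1e^{-\lambda z^2}dz$, the result is

$$
\begin{aligned}
I_0&=\frac{1-e^{-2\lambda}}{2\lambda^2}-\frac\Phi\lambda,\\
I_1&=-\frac{dI_0}{d\lambda}=\frac{1-e^{-2\lambda}}{\lambda^3}-\frac{e^{-2\lambda}+(2\lambda+3)\Phi}{2\lambda^2},\\
I_2&=\frac{1-(1+2\lambda)e^{-2\lambda}}{4\lambda^4}-\frac\Phi{2\lambda^2}.
\end{aligned} \tag{15}
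$$

Substitute $u=1+\xi/2\lambda$ in Eq. (14), and define $c_2=I_0$ and

$$
c_1=\frac1\lambda+\frac{1-e^{-2\lambda}}{2\lambda^2}-\frac{e^{-2\lambda}}{2\lambda}-\Big(1+\frac3{2\lambda}\Big)\Phi. \tag{16}
$$

The bracket in Eq. (14) is then $8$ times the bracket in

$$
\boxed{\;P(\xi)=\frac2{\sqrt\pi}\sqrt\xi\,e^{-\xi}\Big[1+c_1\Big(\xi-\frac32\Big)+c_2\Big(\frac{\xi^2}2-\frac{5\xi}2+\frac{15}8\Big)\Big]\;} \tag{17}
$$

*Eq. (17) is the exact $N\to\infty$ law of the polarization for every $\lambda>0$.*

There are three checks of this formula.

- The two polynomials are Laguerre polynomials orthogonal to $1$, and the powers of $\lambda$ collected above cancel. The unnormalized total weight is therefore independent of $\lambda$, as expected of the mean level density.
- For $\lambda\to0$ the bracket tends to $(3+4\xi+4\xi^2)/24$. This is the GUE law of the inverse fidelity susceptibility [17], as perturbation theory for $t_-$ requires.
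- For $\lambda\to\infty$ the bracket tends to $1$, and $p$ has the Maxwell distribution of Ref. [8].

We can now calculate the widths. Let $t_j$ be the eigenvalues of $T$. Let $\hat s$ be the diagonal matrix equal to $s_l$ on the left channels and $s_r$ on the right ones. Eq. (3) gives

$$
\big\langle e^{-s_l\Gamma^l-s_r\Gamma^r}\big\rangle=\int dT\,P(T)\prod_{j=1}^m\det(1+2t_j\hat sM)^{-1/2}. \tag{18}
$$

This holds even when the two leads are correlated with each other. For the ensemble (11), $U(N)$ invariance gives the same formula with eigenvalues $(t_+,t_+,t_-,t_-)/2$ and the average taken with Eq. (17).

For one lead, whose block of $M$ has eigenvalues $w_c^2$, we close the inversion contour around the negative real axis. This gives

$$
\begin{aligned}
P(\Gamma)&=\int dT\,P(T)\int_0^\infty d\omega\,\varphi(\omega|T)\,e^{-\omega\Gamma},\\
\varphi(\omega|T)&=\frac1\pi\,\mathrm{Im}\prod_{c,j}\big[1-2w_c^2t_j(\omega+i0)\big]^{-1/2}.
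\end{aligned} \tag{19}
$$

The peak distribution follows from the change of variables $\Gamma^l=g(1+\nu)$, $\Gamma^r=g(1+1/\nu)$, whose Jacobian is $g(1+1/\nu)^2$. For any $M$, one integrates the joint density determined by Eq. (18) over $\nu>0$. If $M$ has no elements between the leads, the two widths are independent at fixed $T$, and the $\nu$ integral can be done:

$$
P(g)=\int dT\,P(T)\int d\omega\,d\omega'\,\varphi_l(\omega|T)\,\varphi_r(\omega'|T)\,\mathcal K(\omega,\omega'), \tag{20}
$$

$$
\mathcal K(\omega,\omega')=4g\,e^{-(\omega+\omega')g}\Big[K_0\big(2g\sqrt{\omega\omega'}\big)+\frac{\omega+\omega'}{2\sqrt{\omega\omega'}}\,K_1\big(2g\sqrt{\omega\omega'}\big)\Big].
$$

The GOE and GUE distributions of Ref. [2] correspond to fixing the nonzero $t_j$ at $(1)$ and $(\frac12,\frac12)$. Those of Ref. [3] correspond to Eq. (9), and the symplectic distribution of Ref. [6] to $T=\frac14$.

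For the planar dot the $\omega$ integrals are sums of residues. Consider one-channel symmetric leads with unit mean width, and put $\omega_\pm=1/t_\pm$. Then $P(\Gamma|p)=(e^{-\omega_+\Gamma}-e^{-\omega_-\Gamma})/p$, and

$$
P(g)=\int_0^\infty d\xi\,\frac{P(\xi)}{p^2}\big[\mathcal K(\omega_+,\omega_+)+\mathcal K(\omega_-,\omega_-)-2\mathcal K(\omega_+,\omega_-)\big],\qquad p^2=\frac\xi{\xi+2\lambda}. \tag{21}
$$

The density $P(\Gamma|p)$ is at most $4u\Gamma$ and is asymptotic to it at small $\Gamma$. Eq. (17) gives $\langle\xi\rangle=\frac32(1+c_1)$. Hence

$$
P(g)\simeq8\langle u\rangle g=\Big[8+\frac{6(1+c_1)}\lambda\Big]g\qquad(g\to0). \tag{22}
$$

At $\lambda=0$ one has $P(0)=2$ instead. Any spin-flip scattering thus suppresses the smallest peaks, and the slope in Eq. (22) measures its strength.

In conclusion, we have extended the multi-channel width and peak distributions from the orthogonal and unitary ensembles, and the crossover between them, to dots with spin-orbit scattering and magnetic fields of arbitrary strength on the scale of the level spacing. The same calculation gives the $g$-tensor distribution in the GOE-GSE crossover. In the general spin-$1/2$ case the coefficients in Eq. (5) remain integrals over a 16-dimensional compact manifold, which we have not reduced to special functions. For the planar dot they are given by error functions. The results assume the Gaussian models (2) and (11) at the band center and transport through a single level or doublet.

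---

[1] R. A. Jalabert, A. D. Stone and Y. Alhassid, Phys. Rev. Lett. **68**, 3468 (1992).

[2] Y. Alhassid and C. H. Lewenkopf, Phys. Rev. Lett. **75**, 3922 (1995).

[3] Y. Alhassid, J. N. Hormuzdiar and N. D. Whelan, Phys. Rev. B **58**, 4866 (1998); cond-mat/9609115.

[4] H.-J. Sommers and S. Iida, Phys. Rev. E **49**, R2513 (1994).

[5] V. I. Fal'ko and K. B. Efetov, Phys. Rev. B **50**, 11267 (1994); S. A. van Langen, P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. E **55**, R1 (1997).

[6] Y. Ahmadian and I. L. Aleiner, Phys. Rev. B **73**, 073312 (2006).

[7] K. Held, E. Eisenberg and B. L. Altshuler, Phys. Rev. Lett. **90**, 106802 (2003).

[8] K. A. Matveev, L. I. Glazman and A. I. Larkin, Phys. Rev. Lett. **85**, 2789 (2000).

[9] P. W. Brouwer, X. Waintal and B. I. Halperin, Phys. Rev. Lett. **85**, 369 (2000).

[10] S. Adam, M. L. Polianski, X. Waintal and P. W. Brouwer, Phys. Rev. B **66**, 195412 (2002).

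[11] A. T. Ngo, E. H. Kim and S. E. Ulloa, arXiv:1103.3265.

[12] Y. V. Fyodorov, arXiv:2506.21058; Y. V. Fyodorov, M. Shcherbina and T. Shcherbina, arXiv:2611.12858.

[13] E. Brézin and S. Hikami, Commun. Math. Phys. **223**, 363 (2001).

[14] C. W. J. Beenakker, Phys. Rev. B **44**, 1646 (1991).

[15] I. L. Aleiner and V. I. Fal'ko, Phys. Rev. Lett. **87**, 256801 (2001).

[16] H. U. Baranger and P. A. Mello, Phys. Rev. Lett. **73**, 142 (1994); R. A. Jalabert, J.-L. Pichard and C. W. J. Beenakker, Europhys. Lett. **27**, 255 (1994).

[17] P. Sierant, A. Maksymov, M. Kuś and J. Zakrzewski, Phys. Rev. E **99**, 050102 (2019).
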